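\documentclass[12pt]{amsart}

\usepackage{latexsym, amsthm, amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{On the asymptotic crossing number of flow lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a smooth ergodic divergence--free vector field on $S^3$ whose typical flow line, closed up after time $T$, is unknotted for some arbitrarily large $T$ and has crossing number at least $T^2$ for others. Hence the crossing number is not an asymptotic invariant in the sense of Arnold, either pointwise or in $L^1$. The same holds for the trunk, the bridge number, the braid index and the degree of the Jones polynomial.
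\end{abstract}
\maketitle

\section{Introduction}

This article shows that Arnold's construction of the asymptotic linking number cannot be carried out for the crossing number of knots. Fix a volume form $\mu$ and a Riemannian metric on $S^3$. Let $X$ be a smooth vector field with $di_X\mu=0$ and let $\phi_t$ be its flow. We write $K(x,T)$ for the closed curve formed by the piece of flow line $\phi_{[0,T]}x$ and a shortest geodesic from $\phi_Tx$ back to $x$. A knot invariant $I$ has an asymptotic value of order $d$ if
\begin{equation*}
\frac{1}{T^d}\,I\big(K(x,T)\big)
\end{equation*}
converges as $T\to\infty$, almost everywhere or in $L^1$. For a link invariant one uses several starting points.

Arnold~\cite{arn} discovered that the linking number has an asymptotic value whose average is the Hopf invariant. The proof for arbitrary smooth fields was completed by Vogel~\cite{vog}, who used geodesics and convergence in $L^1$. Arnold also asked which other knot invariants extend to divergence--free fields, cf.~\cite[Problem 1990-16]{arp}. Under suitable hypotheses, asymptotic values exist for signatures~\cite{gg}, for the slice genus~\cite{baa} and for Vassiliev invariants~\cite{bm}. For ergodic fields all of them are functions of the Hopf invariant. A survey can be found in~\cite{deh}.

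One wants such invariants in order to bound the energy of a magnetic field from below when the Hopf invariant vanishes, cf.~\cite{ark}. The main candidate is the crossing number. Freedman and He~\cite{fh} obtained an energy bound by counting the crossings of long flow lines, passing to the limit, and minimizing over diffeomorphisms afterwards. The crossing number of the knot $K(x,T)$ is obtained by minimizing first. As far as we know, it has remained open whether this knot invariant has an asymptotic value, and whether the two orders give the same result. For the trunk, Dehornoy and Rechtman state in the second theorem of~\cite{dr} that both questions have a positive answer for every ergodic field.

We prove that the answer is negative for both invariants. In Theorem~\ref{t:main} we construct a $C^\infty$ field $X$, ergodic with respect to $\mu$, and times $T_k\to\infty$ with the following behavior at almost every $x$. For large odd $k$, the knot $K(x,T_k)$ has crossing number at least $T_k^2$ and trunk at least $2T_k$. For large even $k$, it runs through an arbitrarily prescribed sequence of knot types. Whenever the prescribed knot is trivial, several flow lines together form a trivial link. Since the times do not depend on $x$, passing from pointwise limits to limits in $L^1$ does not help. The closing geodesics at these times are arbitrarily short.

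It follows that {\em every} knot or link invariant either has no asymptotic value on this field or has the value zero. Nevertheless, the energy of $X$ cannot be made small by volume preserving diffeomorphisms. Thus asymptotic values of link invariants do not detect all obstructions to the relaxation of a magnetic field. The example also disproves the statement from~\cite{dr} quoted above. The step which fails there is the lower bound, where weak convergence of measures is applied to height functions that vary with the measure. Our field has zeros, which form a null set. The case of fields without zeros is not decided here.

The field is a limit of fields with closed flow lines, as in the method of Anosov and Katok~\cite{aka}. The closed flow lines are alternately Whitehead doubles and Bing doubles of cables of the previous ones. Their complexity is controlled by the adequate diagrams of Lickorish and Thistlethwaite~\cite{lt}.

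Throughout, $\Omega$ is a nonempty connected open subset of $S^3=\mathbb{R}^3\cup\{\infty\}$, for instance $S^3$ itself, and $\mu(\Omega)=1$. We regard 3-forms as signed measures. Knot types are unoriented, and diagrams carry the blackboard framing.

\section{Adequate diagrams}

In this section we describe the links which will occur as flow lines. Smooth every crossing of a diagram in the way which has coefficient $A$ in the Kauffman bracket. At a positive crossing of oriented strands, this is the smoothing compatible with the orientations. The resulting curves are the {\em state circles}. We call the diagram {\em adequate} if two different state circles meet at every crossing. This property is called plus--adequacy in~\cite[Chapter 5]{lic}, where the following facts are proved.

Reduced alternating diagrams are adequate. If $D$ is adequate, then so is its $n$-fold parallel, and the state circles of the parallel are the $n$ parallel copies of those of $D$. If an oriented diagram has $c$ crossings, $s$ state circles and writhe $\mathrm{wr}$, then the highest power of $A=t^{-1/4}$ in the Jones polynomial has exponent at most
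\begin{equation}\label{g:deg}
c+2s-2-3\,\mathrm{wr}~,
\end{equation}
with equality for adequate diagrams. It is also clear from the definition that connected sums of adequate diagrams are adequate.

Let $C_0$ be a trefoil in a small ball in $\Omega\cap\mathbb{R}^3$ whose vertical projection is the standard diagram $D_0$ with three crossings. Choose a narrow annulus along $C_0$ which is nowhere vertical, and thicken it vertically to a knotted solid torus $V$. A link in $V$ has a diagram $D$ in the plane and a diagram $D^\circ$ on the annulus. The second one lacks the crossings between different sheets of the annulus.

\begin{defn}
The diagram $D$ is {\em $w$-adequate} if $D$ and $D^\circ$ are adequate and exactly $w$ state circles of $D^\circ$ are essential in the annulus.
\end{defn}

For example, $D_0$ is $1$-adequate. The {\em trunk} of a knot is the minimum, over all Morse functions on $S^3$ with two critical points, of the largest number of points in which a level sphere meets the knot. It is at most twice the bridge number, hence at most twice the braid index. The next lemma combines an argument of Hoste and Przytycki~\cite{hp} with a standard argument on satellite knots, cf.~\cite{kw}.

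\begin{lem}\label{l:trunk}
A knot $K\subset V$ with a $w$-adequate diagram has trunk at least $w$.
\end{lem}
\begin{proof}
Form the Kauffman bracket of $D^\circ$, counting an inessential circle as $-A^2-A^{-2}$ and an essential one as a variable $z$. Up to a power of $-A^3$, this is an isotopy invariant in $V$. Give $A$ degree $1$ and $z$ degree $2$, and let $D^\circ$ have $c$ crossings and $s$ state circles. By adequacy, switching $j\ge1$ smoothings produces at most $s+j-2$ circles, hence terms of degree at most $c+2s-4$. Therefore the term $\pm A^{c+2(s-w)}z^w$ does not cancel. If a meridian disc of $V$ meets $K$ transversely in $l$ points, we can make the disc vertical by an isotopy. Then no power of $z$ higher than $z^l$ occurs, so $l\ge w$.

Now take a function realizing the trunk. After moving $\partial V$ slightly, it restricts to a Morse function on this torus. Some regular level contains a curve essential in $\partial V$, since otherwise the torus could be cut into planar pieces along separating curves. Let $S$ be such a level sphere, transverse to $K$. Among the essential curves of $S\cap\partial V$ choose one which is innermost on $S$. The component of $S\setminus\partial V$ on its inner side is a planar surface whose other boundary curves are inessential in $\partial V$. Capping these off near $\partial V$ gives a compressing disc for $\partial V$. As $V$ is knotted, this is a meridian disc of $V$. All its intersections with $K$ lie on $S$.
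\end{proof}

We use two local operations on diagrams.

The first one joins two edges of a face by a {\em clasp}. Draw the edges as two horizontal arcs, one above the other in the page. Replace them by two strands which run from the upper end points to the lower ones and make a full twist. The sense of the twist is chosen so that smoothing the two new crossings restores the horizontal arcs, with a small circle between them. This operation preserves $w$-adequacy. If the edges belong to different components, it merges them.

The second one makes a {\em coil}. Choose a direction on an edge of $D$ and a small oriented circle $o$ meeting this edge in two points $p$ and $q$, in this order. Pass to the $n$-fold parallel of $D$, without changing $o$. Smooth the $n$ intersections near $p$ according to the directions, and turn the $n$ intersections near $q$ into positive crossings. Near $p$ each strand is shifted to the position of its neighbor, except for the last, which runs along $o$ to the position of the first. Hence the $n$ copies of this component become one curve. Smoothing the crossings near $q$ undoes the shift and splits off a small circle. Each new crossing lies between two neighboring parallel state circles, or between one of them and the small circle. So if $D$ is $w$-adequate, the result is $nw$-adequate. This remains true if we make a coil on each component.

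Let $J_1,J_2,\ldots$ be knot types and $n_1,n_2,\ldots$ positive integers. Put
\begin{equation*}
N_0=1~,\qquad N_k=2n_kN_{k-1}~.
\end{equation*}
We define diagrams $D_k$, having one component for odd $k$ and two for even $k>0$, in three steps.
\begin{itemize}
\item[(1)] If $D_{k-1}$ has one component, let $C_k'$ be a circle $o$ on an edge of the clasp made in the preceding step (2). For $k=1$, place it away from the crossings of $D_0$. If $D_{k-1}$ has two components, they bound the bigon of the first clasp made in the preceding step (2). Put a circle $o$ on each edge of this bigon and join the two circles by a clasp inside the bigon, obtaining $C_k'$. In both cases pass to the $n_k$-fold parallel of $D_{k-1}$ and make the coils. The result is a knot diagram.
\item[(2)] Take the 2-fold parallel of this diagram. At a place away from $D_{k-1}$, join the two copies of $C_k'$ by one clasp if $k$ is odd, and by two neighboring clasps if $k$ is even. In the second case a small {\em ring} splits off between the clasps. The remaining component is called the {\em main} component in both cases. It runs through the two copies of $C_k'$ in opposite directions.
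\item[(3)] Suppose that $k=2j$ and that $J_j$ is nontrivial. By~\cite{bl}, there is a connected alternating diagram of $J_j$ or of a two--component link $J_j\cup O$. We may take it to be reduced. Form the connected sum of its component $J_j$ with the main component, along an edge of the bigon of the second clasp. If $O$ is present, use an edge of $J_j$ ending at a crossing with $O$. Then $O$ and the ring have edges on a common face, and we join them by a clasp.
\end{itemize}
Let $C_k$ be the link obtained by applying steps (2) and (3) to $C_k'$ alone. Its components correspond to those of $D_k$. Note that $C_k$ does not depend on the numbers $n_i$.

\begin{example}
The knot $D_1$ is a Whitehead double of a cable of the trefoil. If its clasp is opened, it bounds a band rolled up along the trefoil and becomes trivial. Both curves run $n_1$ times along the trefoil in each direction, and they differ only in a part which is independent of $n_1$. This is the discontinuity we shall exploit. For even $k$, the ring keeps the band from unrolling, so that the knotting can be recovered at the next step.
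\end{example}

\begin{prop}\label{p:diag}
The diagrams $D_k$ have the following properties.
\begin{itemize}
\item[(i)] The main component of $D_{2j}$ has type $J_j$. If $J_j$ is trivial, its framing is zero.
\item[(ii)] For odd $k$, the knot $D_k$ has trunk at least $N_k$, and its Jones polynomial has a term of degree at most $-3N_k^2/4$ in $t$. For every $m\ge1$, its $m$-fold parallel has crossing number at least $m^2N_k^2/2$.
\end{itemize}
\end{prop}
\begin{proof}
In step (2) every crossing is replaced by four crossings whose signs add up to zero. For even $k$, the main component after this step therefore has writhe zero. It is trivial because it bounds a band. This gives (i).

All the operations take place in a disc over which the annulus has one sheet. By induction, $D_k$ is $N_k$-adequate, and Lemma~\ref{l:trunk} bounds the trunk. If $c_k$ is the number of crossings of $D_k$, then $c_k\ge 4(n_k^2c_{k-1}+n_k)+2$. Hence $c_k\ge3N_k^2+6$ for $k\ge 1$. For odd $k$ the writhe is $\pm2$. For the $m$-fold parallel with parallel orientations, the exponent~\eqref{g:deg} is thus at least
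\begin{equation*}
m^2(c_k-6)+2m-2\ge 3m^2N_k^2+2m-2~.
\end{equation*}
For $m=1$ this is the statement on the Jones polynomial. Any diagram of the same link with $c$ crossings has at most $c+m$ state circles. So by~\eqref{g:deg} the exponent is at most $6c+2m-2$, and $c\ge m^2N_k^2/2$.
\end{proof}

\section{Fields with closed flow lines}

We now realize the links $D_k$ by closed 2-forms. Consider the $C_k$ as smooth curves in the interior of $V$, with the crossings prescribed above. At each of the points $p$, we let the two parallel strands of $C_k$ intersect $C_{k-1}$ at right angles in a horizontal plane. We call this a {\em junction}. Each component of $C_{k-1}$ has exactly one junction with $C_k$, and only the main component of $C_k$ passes through it. There are no other intersections.

Let $a$ be the smooth function with $a=0$ on $(-\infty,0]$, $a=1$ on $[1,\infty)$ and
\begin{equation*}
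a(s)=\Big(1+\exp\Big(\frac1s-\frac1{1-s}\Big)\Big)^{-1}\qquad\textrm{for }0<s<1~.
\end{equation*}
It satisfies $a(1-s)=1-a(s)$. On $(0,1)$ we have $a'>0$ and
\begin{equation}\label{g:a}
\frac{a(1-a)}{a'}=\frac{s^2(1-s)^2}{s^2+(1-s)^2}~.
\end{equation}
On the rectangle $R=(0,1)\times(-1,1)$ with coordinates $(s,y)$ put
\begin{equation*}
\theta=a(s)~,\qquad Y=a(|y|)~,\qquad \beta=d\theta\wedge dY~.
\end{equation*}
The form $\beta$ is smooth and vanishes to infinite order on $\partial R$. Let $\Lambda=R\setminus\{y=0\}$. The coordinates $(\theta,Y)$ identify $\Lambda$ with two open unit squares, and $|\beta|$ with the Lebesgue measure of total mass $2$.

Choose a thin tube $\overline R\times C_k\subset V$ around $C_k$, and let $\eta_k$ be the pull back of $\beta$ to this tube, extended by zero. This is a smooth closed 2-form. The corresponding field runs along the two halves of the tube in opposite directions. We take the $y$-axis vertical, except for some half twists which add up to zero on each component. They are placed so that at every junction the upper half of each strand flows in the direction used for making the coil. The tubes meet only at the junctions, where we give them the same height.

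Near a junction of $C_{k-1}$ and $C_k$ there are then coordinates $(t,s,y)$, with $y$ vertical, in which the old tube is $\{0\le s\le1,\ |y|\le1\}$, the new one is $\{t\in[0,1]\cup[2,3],\ |y|\le1\}$, and up to a common sign
\begin{equation}\label{g:junc}
\eta_{k-1}=da(s)\wedge dY~,\qquad \eta_k=-du(t)\wedge dY~,
\end{equation}
where $u(t)=a(t)+a(t-2)$. Let $M_k$ be the union of the tubes around $C_0,\ldots,C_k$. It is a regular neighborhood of a finite graph, so $\Omega\setminus M_k$ is connected. The function $Y$ is well defined on $M_k$. All these choices are independent of the numbers $n_i$, which enter only through the coefficients of
\begin{equation*}
\omega_k=\sum_{j=0}^k\frac1{N_j}\,\eta_j~.
\end{equation*}

Cut $M_k$ along $y=0$ and along cross sections of the tubes into finitely many cubes, each lying in exactly one or exactly two tubes. These have coordinates $(s,t,|y|)\in[0,1]^3$. On a cube lying only in the $j$-th tube, put $(P,Q)=(N_k/N_j,0)$. On a cube common to the tubes $j-1$ and $j$, put $(P,Q)=(N_k/N_{j-1},N_k/N_j)$. In both cases let
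\begin{equation*}
\Phi=Pa(s)-Qa(t)~.
\end{equation*}

\begin{prop}\label{p:model}
For each component of $D_k$ there is an open set $U\subset M_k$ and a smooth trivial circle bundle $\pi:U\to R$ with the following properties.
\begin{itemize}
\item[(i)] The sets $U$ are disjoint and cover $M_k$ up to a null set. On $U$ we have $\omega_k=N_k^{-1}\pi^*\beta$ and $Y\circ\pi=Y$. Outside $M_{k-1}$, the bundle agrees with the open tube around the corresponding component of $C_k$.
\item[(ii)] Take one fiber in each $U$, framed by the neighboring fibers. This framed link is isotopic in $V$ to $D_k$.
\item[(iii)] In the interior of a cube, each region $\{i<\Phi<i+1\}$ with $i\in\mathbb{Z}$ is mapped by one of the projections $\pi$ into one square of $\Lambda$. On this region $\theta\circ\pi$ equals $\Phi-i$ or $i+1-\Phi$.
\end{itemize}
\end{prop}
\begin{proof}
For $k=0$ take the open tube around $C_0$. Suppose that the bundles for $k-1$ are given, and write $n=n_k$. By~\eqref{g:junc}, near a junction of $C_{k-1}$ and $C_k$ we have
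\begin{equation*}
\omega_k=\pm N_k^{-1}\,dF\wedge dY~,\qquad F=2n\,a(s)-u(t)~.
\end{equation*}
All critical values of $F$ are integers. Consider the curves on which $F\notin\mathbb{Z}$ and $y\in(-1,1)$ are constant. Suppose that such a curve arrives from $s<0$ in one of the two new strands, with $u(t)=u_0\in(0,1)\cup(1,2)$. Then $F=-u_0$, so the curve turns into the old tube and leaves the junction at $t>3$ with $2na(s)=2-u_0$. Continue it along a fiber of the old bundle. It returns at $t<0$ with the same $s$ and $y$. Each further passage increases $2na(s)$ by $2$, until the curve returns after its $n$-th turn with $F=2n-u_0$. Now it leaves towards $s>1$ with $u(t)=u_0$. Thus it has the same coordinates $t$ and $y$ as on its arrival.

Every fiber of the open tube around $C_k$ therefore still closes up after one circuit when these detours are inserted. The resulting closed curves form a smooth foliation of an open set, and each meets a cross section $R$ of the new tube exactly once. This defines $U$ and $\pi$. The forms $\omega_k$ and $N_k^{-1}\pi^*\beta$ are closed, annihilate the tangent vectors of the fibers and agree on the cross section. Hence they agree on $U$. The points of the old bundles not covered by the detours are those where $F$, or away from the junctions $2n$ times the old coordinate $\theta$, is an integer. They form a null set, which proves (i).

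On a detour, the new coordinate $\theta$ is congruent to $\pm u_0$ modulo $1$. It is therefore congruent to $\pm F$ at the junction, and to $\pm2n$ times the old coordinate $\theta$ elsewhere. This gives (iii) by induction.

If the tubes had no half twists, the projection of the fibers would be obtained from $C_k$ and $2n$ parallel copies of $D_{k-1}$ by smoothing the intersections at the junctions. This is $D_k$ with the blackboard framing. The half twists can be removed by isotopies, successively for the tubes $j=0,\ldots,k$. Once those of the earlier tubes are gone, the detours of $C_j$ are flat. The half twists of $C_j$ can then be slid along the solid tori of stage $j$, together with all strands contained in them. They add up to zero on each component, and each component has only one junction with $C_{j+1}$. So they can be cancelled without passing through this junction. This proves (ii).
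\end{proof}

\section{Periods and equidistribution}

Given a volume form $\nu$, consider the vector field whose contraction with $\nu$ is $\omega_k$. The fibers of $\pi$ over $\Lambda$ are closed flow lines. By Proposition~\ref{p:model}(i), the integral of a function $f$ over one period of $\pi^{-1}(z)$ equals
\begin{equation}\label{g:per}
N_k\,\frac{d\,\pi_*(f\nu)}{d|\beta|}(z)~.
\end{equation}
We want most of these flow lines to be almost equidistributed and to have exactly the same period. The correction needed for this has to stay bounded in $C^\infty$ as $n_k\to\infty$. This will follow from the next estimate. For $\kappa>0$, let $W_\kappa$ be the set of real numbers at distance at least $\kappa$ from $\mathbb{Z}$.

\begin{lem}\label{l:smooth}
Let $\rho$ be smooth on $[0,1]^2$, and let $P\ge1$ and $Q\ge0$ be integers. The push forward of $\rho\,ds\,dt$ under $Pa(s)-Qa(t)$ has a density which is smooth on $\mathbb{R}\setminus\mathbb{Z}$. The $L^1$-norm of its $j$-th derivative on $W_\kappa$ is at most $C\|\rho\|_{C^l}$, where $C$ and $l$ depend only on $j$ and $\kappa$.
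\end{lem}
\begin{proof}
First let $Q=0$. We may assume that $\rho$ depends only on $s$. Let $m(\theta)$ be the density of the push forward of $\rho\,ds$ under $\theta=a(s)$. Call a function $g$ on $(0,1)$ regular if $a^*(g\,d\theta)$ extends smoothly to $[0,1]$. Then $m$ is regular. By~\eqref{g:a}, the vector field $\theta(1-\theta)\partial_\theta$ is smooth on $[0,1]$ in the coordinate $s$. Taking Lie derivatives, we see that $\theta(1-\theta)g'$ is regular whenever $g$ is. By induction $(\theta(1-\theta))^jm^{(j)}$ is regular, with $L^1$-norm at most $C_j\|\rho\|_{C^j}$.

The density for $Pa(s)$ is $P^{-1}m(\xi/P)$. If $0<\theta<1$ and $P\theta\in W_\kappa$, then $\theta(1-\theta)\ge\kappa/(2P)$. Hence the norm to be estimated is
\begin{equation*}
\int_{P\theta\in W_\kappa}P^{-j}|m^{(j)}|\,d\theta\le\Big(\frac2\kappa\Big)^j\int_0^1\big(\theta(1-\theta)\big)^j|m^{(j)}|\,d\theta~.
\end{equation*}

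Next let $Q\ge1$ and $\rho=\rho_1(s)\rho_2(t)$. The density is a convolution $g_1*g_2$, where the $g_i$ are bounded in $L^1$ and satisfy the estimate just proved for all $\kappa$. Choose a smooth 1-periodic function $\chi$ which equals $1$ near $\mathbb{Z}$ and vanishes on $W_{\kappa/3}$, and write $g_i=\chi g_i+(1-\chi)g_i$. The term $\chi g_1*\chi g_2$ vanishes near $W_\kappa$. Each of the other three terms has a factor with all derivatives bounded in $L^1(\mathbb{R})$, so it satisfies the estimate. A general $\rho$ extends to a smooth periodic function, and we sum the estimates for the terms of its Fourier series.
\end{proof}

From now on $\pi:U\to R$ denotes the bundle of the main component of $D_k$.

\begin{prop}\label{p:step}
Fix $k\ge1$ and $n_1,\ldots,n_{k-1}$. Let $\nu$ be a volume form on $S^3$ with $\nu(\Omega)=1$, and put $v=\nu(\Omega\setminus M_{k-1})$. Let $\mathcal{F}$ be a finite set of smooth functions with $|f|\le1$, and let $\varepsilon>0$.

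Then there are a compact set $G\subset\Lambda$, a number $b\in(\frac14,\frac12)$ and orientation preserving diffeomorphisms $h_n$ of $S^3$ as follows. They are supported in $\Omega$, preserve $\omega_{k-1}$ and converge in $C^\infty$ to a diffeomorphism. For $n_k=n$ large enough, the field defined by $\omega_k$ and $\nu_n=h_n^*\nu$ has these properties.
\begin{itemize}
\item[(i)] The flow lines $\pi^{-1}(z)$ with $z\in G$ all have period $bN_k$.
\item[(ii)] Their union has $\nu_n$-measure greater than $1-\varepsilon$.
\item[(iii)] For $f\in\mathcal{F}$, the time average of $f\circ h_n$ on each of them differs from $\int_\Omega f\nu$ by at most $2v+\varepsilon$.
\end{itemize}
\end{prop}
\begin{proof}
Write $M=M_{k-1}$ and $Z=\Omega\setminus M$. We may assume $\varepsilon<v$ and $1\in\mathcal{F}$. The set $U$ contains $M$ up to a null set. For a smooth 3-form $\lambda$, let $p_n[\lambda]$ be the density of $\pi_*(\lambda|_M)$ on $\Lambda$, and let $q[\lambda]$ be the density of $Y_*(\lambda|_M)$ on $(0,1)$. We first show that
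\begin{equation}\label{g:conv}
p_n[\lambda]\longrightarrow\tfrac12\,q[\lambda](Y)\qquad\textrm{in }C^\infty_{\mathrm{loc}}(\Lambda)~.
\end{equation}
The cubes making up $M$ do not depend on $n$. On each cube apply Lemma~\ref{l:smooth}, for fixed $y$, to the coefficient of $\lambda$ and to its derivatives in $y$. By Proposition~\ref{p:model}(iii), the function $p_n[\lambda]$ is a sum of restrictions of the resulting densities to distinct unit intervals, translated or reflected, and divided by $a'(|y|)$. So all its derivatives are bounded in $L^1$ on compact subsets of $\Lambda$, uniformly in $n$. By the Sobolev inequality the sequence is relatively compact in $C^\infty_{\mathrm{loc}}$, and it suffices to find its weak limit.

Consider the part of an old bundle lying over one square. Let $\theta$ be its old coordinate, replaced by $1-\theta$ if necessary so that $\theta=a(s)$ at the junction. Define $\Theta_n\in\mathbb{R}/\mathbb{Z}$ to be $n\theta-u(t)/2$ at the junction and $n\theta$ elsewhere. On a detour we have $\Theta_n=-u_0/2$. Hence $\pi$ is a function of $(\Theta_n,Y)$ which does not depend on $n$. The main component traverses its two strands at the junction in opposite directions, while their upper halves flow in the same direction. So this function maps $(0,\frac12)\times(0,1)$ affinely onto one square of $\Lambda$, and $(\frac12,1)\times(0,1)$ onto the other, preserving $Y$. For an integer $l\ne0$ and a continuous function $\psi$, the Riemann--Lebesgue lemma gives $\int e^{2\pi il\Theta_n}\psi(Y)\lambda\to0$. Thus $\Theta_n$ becomes uniformly distributed and independent of $Y$. Summing over the old squares proves~\eqref{g:conv}.

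Next we make the limit almost constant. Let $\delta>0$ be small compared to $\varepsilon$. The constants in the terms $O(\delta)$ below depend only on the number of elements of $\mathcal{F}$. Over an old square, $f\nu$ has an integrable density $\hat f$. A compactly supported area preserving diffeomorphism $\bar g$ of the square lifts to the trivial circle bundle as $\bar g\times\mathrm{id}$. The lift preserves $\omega_{k-1}$, and pulling back by it replaces $\hat f$ by $\hat f\circ\bar g$. As $l\to\infty$ through integers,
\begin{equation*}
\int_0^1\hat f(\theta,\,Y+l\theta \bmod 1)\,d\theta\longrightarrow\int\hat f\qquad\textrm{in }L^1(dY)~,
\end{equation*}
as one checks on trigonometric polynomials. Every area preserving bijection of the open square is a limit in measure of compactly supported area preserving diffeomorphisms. (One approximates it by a permutation of small squares and realizes the permutation on slightly smaller ones, cf.~\cite{aka}.) Applying this on each old square, we obtain a diffeomorphism $g$ which is supported in $M$, preserves $\omega_{k-1}$ and satisfies
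\begin{equation}\label{g:equi}
\Big\|\,q[g^*(f\nu)]-\int_Mf\nu\,\Big\|_{L^1}<\delta^2\qquad\textrm{for all }f\in\mathcal{F}~.
\end{equation}

Finally we adjust the periods by moving volume inside $Z$. Choose a volume form $\nu'$ which equals $g^*\nu$ outside a compact subset of $Z$ and has $\nu'(Z)<\delta^2$. Let $r_n$ be the density of $\pi_*\nu'$. The part of the bundle lying in $Z$ does not depend on $n$. So by~\eqref{g:conv} and~\eqref{g:equi}, the $r_n$ converge in $C^\infty_{\mathrm{loc}}$ to a function $r$ with $\|r-\frac{1-v}2\|_{L^1}<2\delta^2$. Consider the open subset of $\Lambda$ on which
\begin{equation*}
\Big|r-\frac{1-v}2\Big|<\delta\qquad\textrm{and}\qquad\Big|q[g^*(f\nu)]-\int_Mf\nu\Big|<\delta\quad\textrm{for all }f\in\mathcal{F}~.
\end{equation*}
Its complement has measure $O(\delta)$. Choose in it a compact set $G$ of measure $2-O(\delta)$, and a smooth function $0\le\chi\le1$ with compact support in it which equals $1$ on $G$. Put $b=\frac12-\frac\varepsilon4$. For large $n$ we have
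\begin{equation*}
0<b-r_n<\frac v2-\frac\varepsilon4+\delta\qquad\textrm{on the support of }\chi~.
\end{equation*}
Let $\lambda_0\ge0$ be a smooth 3-form with $\pi_*\lambda_0=|\beta|$, supported in a short piece of the new tube inside $Z$. Let $\lambda_1\ge0$ be a smooth 3-form of mass one supported in $\Omega\setminus M_k$. Define
\begin{equation*}
\nu_n=\nu'+\pi^*\big(\chi\,(b-r_n)\big)\,\lambda_0+e_n\lambda_1~,
\end{equation*}
where $e_n$ is determined by $\nu_n(\Omega)=1$. The first two terms have total mass at most $1-\varepsilon/2+O(\delta)$ on $\Omega$, so $e_n>0$. The $\nu_n$ are volume forms and converge in $C^\infty$ to a volume form. They agree with $g^*\nu$ outside a fixed compact subset of the connected set $Z$, and they have the same mass.

Moser's argument~\cite{mos} now gives diffeomorphisms $m_n$, supported in a fixed compact subset of $Z$, with $m_n^*g^*\nu=\nu_n$. They converge in $C^\infty$, because compactly supported primitives of $\nu_n-g^*\nu$ can be chosen by a continuous linear operator. Since $\omega_{k-1}$ vanishes on $Z$, it is preserved by $h_n=g\circ m_n$.

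The density of $\pi_*\nu_n$ equals $b$ on $G$, so~\eqref{g:per} gives (i). The measure in (ii) is $b(2-O(\delta))>1-\varepsilon$. On $M$ we have $h_n=g$. For $z\in G$, the part of the flow line in $M$ therefore contributes $N_k(\frac12\int_Mf\nu+O(\delta))$ to the integral of $f\circ h_n$. The rest of the flow line takes time at most $N_k(v/2+O(\delta))$. Hence the time average $\bar f$ satisfies $|2b\bar f-\int_\Omega f\nu|\le2v+O(\delta)$. As $|\bar f-2b\bar f|\le\varepsilon/2$, this proves (iii).
\end{proof}

\section{Flow lines without asymptotic crossing number}

We can now state and prove the main result.

\begin{thm}\label{t:main}
Let $J_1,J_2,\ldots$ be any sequence of knot types. There are a smooth divergence--free vector field $X$ on $S^3$, vanishing outside $\Omega$, and times $T_k\to\infty$ with the following properties.
\begin{itemize}
\item[(i)] The flow of $X$ is ergodic on $(\Omega,\mu)$.
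\item[(ii)] For almost every $x\in\Omega$ and all sufficiently large odd $k$, the curve $K(x,T_k)$ is a knot with crossing number at least $T_k^2$ and trunk at least $2T_k$. Its Jones polynomial has a term of degree at most $-T_k^2$.
\item[(iii)] For almost every $x\in\Omega$ and all sufficiently large $j$, the curve $K(x,T_{2j})$ is a knot of type $J_j$. For every $m$, almost every $(x_1,\ldots,x_m)\in\Omega^m$ and all sufficiently large $j$ with $J_j$ trivial, the curves $K(x_i,T_{2j})$ form a trivial link.
\item[(iv)] The energy $\int|h_*X|^2\mu$ has a positive lower bound as $h$ ranges over the volume preserving diffeomorphisms of $S^3$.
\end{itemize}
\end{thm}
\begin{proof}
Let $f_1,f_2,\ldots$ be smooth functions which are dense in the unit ball of $C^0(S^3)$. Fix a complete metric for the $C^\infty$-topology on divergence--free fields. We choose inductively integers $n_k$, diffeomorphisms $H_k$, times $T_k$, and nested closed neighborhoods $\mathcal{N}_k$ of the fields $X_k$ defined by
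\begin{equation*}
i_{X_k}\mu=(H_k)_*\omega_k~.
\end{equation*}
We start with $H_0=\mathrm{id}$ and any $\mathcal{N}_0$.

At step $k$, apply Proposition~\ref{p:step} to $\nu=H_{k-1}^*\mu$, to the functions $f_i\circ H_{k-1}$ with $i\le k$, and to $\varepsilon=2^{-k}$. Put $H_k=H_{k-1}\circ h_n$. Since $h_n$ preserves $\omega_{k-1}$,
\begin{equation*}
i_{X_k-X_{k-1}}\mu=\frac1{2nN_{k-1}}\,(H_{k-1}\circ h_n)_*\eta_k~.
\end{equation*}
This tends to zero in $C^\infty$ as $n\to\infty$. Fix $n_k=n$ so large that the proposition applies and that $X_k$ lies in the interior of $\mathcal{N}_{k-1}$, at distance less than $2^{-k}$ from $X_{k-1}$.

The compact set $E_k=H_k(\pi^{-1}(G))$ has measure greater than $1-2^{-k}$. It consists of closed flow lines of $X_k$ with a common period $\tau_k\in(N_k/4,N_k/2)$. By the previous step $v\le2^{1-k}$. So for $i\le k$, the average of $f_i$ on each of these flow lines is within $5\cdot2^{-k}$ of $\int_\Omega f_i\mu$. By Proposition~\ref{p:model}(ii), any $m$ of them form the $m$-fold parallel of the main component of $D_k$. Choose $d_k>0$ such that the pairs of points of $E_k$ whose flow lines have distance less than $d_k$ form a set of measure less than $2^{-k}$.

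Let $T_k\in(\tau_k/2,\tau_k)$ be very close to $\tau_k$. For the field $X_k$ and $x\in E_k$, the closing geodesic of $K(x,T_k)$ is then very short and points almost in the direction of $X_k(x)$. Thus $K(x,T_k)$, suitably parameterized, is piecewise $C^1$-close to the closed flow line through $x$, uniformly on $E_k$. Once $T_k$ is fixed, this persists under small perturbations of the field. We can therefore choose $T_k$ and then $\mathcal{N}_k\subset\mathcal{N}_{k-1}$ so that every field in $\mathcal{N}_k$ has these two properties.
\begin{itemize}
\item[(a)] For $x\in E_k$ and $i\le k$, the average of $f_i$ along $\phi_{[0,T_k]}x$ is within $6\cdot2^{-k}$ of $\int_\Omega f_i\mu$.
\item[(b)] If the flow lines of $X_k$ through $x_1,\ldots,x_m\in E_k$ have mutual distances at least $d_k$, then the curves $K(x_i,T_k)$ form a link isotopic to the union of these flow lines.
\end{itemize}

The limit $X=\lim X_k$ is smooth and divergence--free, vanishes outside $\Omega$ and lies in every $\mathcal{N}_k$. By the Borel--Cantelli lemma, almost every $m$-tuple in $\Omega^m$ satisfies the hypothesis of (b) for all large $k$. By (a) and the ergodic theorem, the time average of each $f_i$ is constant almost everywhere on $\Omega$. This proves (i). Statements (ii) and (iii) follow from (b) and Proposition~\ref{p:diag}, because $N_k>2T_k$.

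For (iv) we follow Freedman and He~\cite{fh}. Let $k$ be odd and let $h$ be a diffeomorphism of $S^3$. Use stereographic projection from a point outside the support of $\omega=(h\circ H_k)_*\omega_k$. Let $B$ be the vector field on $\mathbb{R}^3$ whose contraction with the Euclidean volume form is $\omega$. For closed curves $\gamma_1,\gamma_2$ put
\begin{equation*}
c(\gamma_1,\gamma_2)=\frac1{4\pi}\int\!\!\int\frac{|\langle\dot\gamma_1(s)\times\dot\gamma_2(t),\gamma_1(s)-\gamma_2(t)\rangle|}{\|\gamma_1(s)-\gamma_2(t)\|^3}\,ds\,dt~.
\end{equation*}
The number of crossings of a link $\gamma_1\cup\ldots\cup\gamma_m$, averaged over all directions of projection, is $\sum_{i,j}c(\gamma_i,\gamma_j)$. For $m$ distinct flow lines of $B$ lying over $\Lambda$, this sum is at least $m^2N_k^2/2$ by Proposition~\ref{p:diag}. Choose the flow lines independently and uniformly over a compact subset of $\Lambda$. The terms with $i=j$ contribute $O(m)$. Letting $m\to\infty$, we find that the mean of $c(\gamma_1,\gamma_2)$ is at least $N_k^2/2$. The flux of $B$ is $N_k^{-1}|\beta|$, with total mass $2/N_k$. Exhausting $\Lambda$, we obtain
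\begin{equation}\label{g:fh}
\frac1{4\pi}\int_{\mathbb{R}^3}\int_{\mathbb{R}^3}\frac{|\langle B(x)\times B(y),x-y\rangle|}{\|x-y\|^3}\,dx\,dy\ge2~.
\end{equation}
By the Hardy--Littlewood--Sobolev inequality, the left hand side is at most a constant times $\|B\|^2_{L^{3/2}}$. The integral of $|\omega|^{3/2}$ is conformally invariant in dimension three. It therefore has a positive lower bound on the round sphere, independent of $h$ and $k$. Now let $k\to\infty$ with $h$ fixed. H\"older's inequality gives (iv), since any two metrics on $S^3$ are comparable.
\end{proof}

\begin{cor}
Let $X$ be the field of Theorem~\ref{t:main} for a sequence containing every knot type infinitely often.
\begin{itemize}
\item[(i)] For almost every $x\in\Omega$, every knot type occurs as $K(x,T)$ for arbitrarily large $T$.
\item[(ii)] Consider the crossing number and the lowest degree of the Jones polynomial of $K(x,T)$, divided by $T^2$, and its trunk, bridge number and braid index, divided by $T$. Each of these functions diverges at almost every point of $\Omega$ as $T\to\infty$. None of them converges in measure or in $L^1$.
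\item[(iii)] Let $I$ be any real valued invariant of links with $m$ components, and let $N(T)\to\infty$. If $I(K(x_1,T),\ldots,K(x_m,T))/N(T)$ converges almost everywhere or in measure on $\Omega^m$, then the limit is zero.
\end{itemize}
\end{cor}
\begin{proof}
Statement (i) is contained in Theorem~\ref{t:main}(iii). Along the times $T_{2j}$ with $J_j$ trivial, the links are eventually trivial, so all the quotients tend to zero almost everywhere. This proves (iii). Along the times $T_k$ with $k$ odd, the quotients in (ii) eventually have absolute value at least $1$ at almost every point.
\end{proof}

Suppose finally that $\Omega$ is a bounded domain in $\mathbb{R}^3$ and that $\mu$ is the Euclidean volume form near it. The topological crossing number of Freedman and He is the infimum of the integral in~\eqref{g:fh} over the images of the field under diffeomorphisms. Since the kernel is locally integrable, the inequality passes to the limit $k\to\infty$. So this invariant is at least $2$ for the field of the corollary, while the crossing number of $K(x,T)$ divided by $T^2$ has lower limit $0$ almost everywhere.

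\end{document}
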